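\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\ver}{\operatorname{vert}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pat}{\mathcal{P}}

\begin{document}

\title{The classification of lattice polytopes by size is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

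\begin{abstract}
For every $d\ge 40$ there is no algorithm that, given $n$, lists the combinatorial types of lattice $d$-polytopes with $n$ lattice points.

Up to a bounded shift in the dimension, decidability ends at the finiteness threshold width $w^\infty(d)$ of Blanco, Haase, Hofmann and Santos. The types of the polytopes of width at least $w$ can be listed if $w>w^\infty(d)$, and they cannot if $w\le w^\infty(d-41)$. We also show that $w^\infty(d)$ is computable.

The underlying construction is a universality theorem over $\Z$: the integer zeros of any polynomial are in bijection with the empty lattice polytopes of finitely many prescribed combinatorial types.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A \emph{lattice polytope} is the convex hull of finitely many points of $\Z^d$, and its \emph{size} is the number of lattice points in it. It is \emph{hollow} if none of them is interior and \emph{empty} if all of them are vertices. Its \emph{width} is the least length of its image under a non-zero integer functional. Lattice polytopes with few lattice points have been classified, modulo unimodular equivalence, in several settings:

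\begin{itemize}
\item Empty $3$-polytopes have width one and form explicit families, by theorems of White and Howe~\cite{White,Scarf}.

\item A $3$-polytope of width one is given by two polygons, possibly degenerate, in consecutive planes. Blanco and Santos showed that only finitely many $3$-polytopes of each size have larger width, and enumerated these up to size eleven~\cite{BS16,BS18}.

\item In each dimension, empty simplices are governed by finitely many closed subgroups of a torus~\cite{Lawrence,Borisov}. The list for dimension four is due to Iglesias-Vali\~no and Santos~\cite{IS}.

\item Nill and Ziegler~\cite{NZ} proved that, with finitely many exceptions, hollow $d$-polytopes project onto hollow $(d-1)$-polytopes.
\end{itemize}

The general problem behind the first three items is to classify all lattice polytopes of given dimension and size. Blanco, Haase, Hofmann and Santos~\cite{BHHS} approached it through the \emph{finiteness threshold width} $w^\infty(d)$. This is the least integer such that each size is attained by only finitely many lattice $d$-polytopes of width greater than $w^\infty(d)$. They proved that $w^\infty(4)=2$ and that, for $d\ge3$,
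\begin{equation}\label{eq:BHHS}
d-2\ \le\ w_H(d-2)\ \le\ w^\infty(d)\ \le\ w_H(d-1).
\end{equation}
Here $w_H(d)$ is the largest width of a hollow lattice $d$-polytope, which is $O(d\sqrt{\log d})$ by~\cite{LRR}.

This leaves the infinite families of width at most $w^\infty(d)$. One may hope that they can be described in every dimension, as they can in dimension three and for simplices. We show that it is impossible even to tell which face lattices occur in them.

\begin{definition}
The \emph{type} of a polytope is the isomorphism class of its face lattice. For $w\ge1$, let $\T(d,n,w)$ be the set of types of lattice $d$-polytopes of size $n$ and width at least $w$. We say that the pair $(d,w)$ is \emph{decidable} if some algorithm outputs $\T(d,n,w)$ on input $n$.
\end{definition}

The set $\T(d,n,w)$ is finite, since its members have at most $n$ vertices. For $w=1$ the condition on the width is void. Our main result is:

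\begin{theorem}\label{thm:main}
Let $d\ge 40$. No algorithm decides, given a type $L$ and a number $n$, whether there is a lattice $d$-polytope of type $L$ and size $n$. That is, $(d,1)$ is undecidable.
\end{theorem}

It follows that \emph{the number of types of lattice $d$-polytopes of size $n$ is not a computable function of $n$}. Indeed, knowing this number, one could run through all lattice $d$-polytopes until every type had appeared. Likewise, no computable function of $n$ bounds the coordinates needed to realize all these types with size $n$. We have not tried to optimize the constant $40$.

The polytopes used for Theorem~\ref{thm:main} have width one, but discarding polytopes of small width does not help until one comes close to the finiteness threshold:

\begin{theorem}\label{thm:threshold}
Let $d\ge3$ and $w\ge1$.
\begin{enumerate}
\item If $w>w_H(d-2)$, then $(d,w)$ is decidable.
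\item If $d\ge 43$ and $w\le w_H(d-42)$, then $(d,w)$ is undecidable.
\end{enumerate}
In particular, by~\eqref{eq:BHHS}, the pair $(d,w)$ is decidable for $w>w^\infty(d)$ and, when $d\ge44$, undecidable for $w\le w^\infty(d-41)$.
\end{theorem}

The difficulty is already present for empty polytopes. A \emph{labelled type} is the face lattice of a polytope, regarded as a family of subsets of a fixed set of vertex labels. An \emph{empty realization} of it is an empty polytope with a labelling of its vertices that induces this family. Two realizations are \emph{equivalent} if they differ by a unimodular equivalence respecting the labels.

\begin{theorem}\label{thm:universal}
From $f\in\Z[y_1,\dots,y_m]$ one can compute a finite set $\mathcal L_f$ of labelled types, all with the same dimension and the same labels, such that the equivalence classes of empty realizations of members of $\mathcal L_f$ are in bijection with
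\[
\{y\in\Z^m: f(y)=0\}.
\]
The vertex coordinates of the polytope corresponding to $y$ are fixed integer polynomials in $y$.
\end{theorem}

So the classification modulo unimodular equivalence can be undecidable even when dimension, size and type are all fixed:

\begin{corollary}\label{coro:volumes}
There is a labelled type with a three-dimensional face $G$ such that the normalized volumes of $G$ in the empty realizations form a non-recursive set.
\end{corollary}

Above the threshold the situation is the opposite. In~\cite[Sections 3 and 4]{BHHS} there are separate sufficient conditions for a polytope to have infinitely many, or finitely many, lifts of bounded size. Proposition~\ref{prop:flexible} gives a necessary and sufficient one, with the following consequence.

\begin{theorem}\label{thm:effective}
The function $d\mapsto w^\infty(d)$ is computable. For each $d\ge 3$ there is a constant $c_d$ such that every lattice $d$-polytope $P$ of width greater than $w^\infty(d)$ has $\vol(P)\le c_d\size(P)$.
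\end{theorem}

\begin{remark}
Theorem~\ref{thm:universal} is modelled on the universality theorems of Mn\"ev~\cite{Mnev} and Richter-Gebert~\cite{RG} for real realizations of polytopes. As they do, we multiply with von Staudt's construction. Types of empty polytopes were studied by Deza and Onn~\cite{DO}.

The closest earlier result on decidability is by Sturmfels~\cite{Sturmfels}: deciding whether a type is realized by a lattice polytope \emph{of unrestricted size} is equivalent to Hilbert's tenth problem over $\Q$. A negative solution of the latter has been announced in~\cite{OpenAI}. Through Lawrence polytopes, which can be chosen empty, this also yields undecidability for empty polytopes of unbounded dimension. Prescribing the size in a fixed dimension is a different problem. For instance, a lower bound on the width has no effect on Sturmfels' problem, since one can dilate, while it can make ours decidable. We use only the classical unsolvability over $\Z$.
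\end{remark}

In Section~\ref{sec:congruences} we rewrite Diophantine equations as conditions $u-v\in\Z e$ on lattice vectors. In Section~\ref{sec:empty} we impose these conditions on the edges of a polytope by means of empty faces of dimensions two and three, and prove Theorem~\ref{thm:universal}. Section~\ref{sec:fixed} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}(2). There the equation is fixed, its parameter has to be recorded in the face lattice, and emptiness has to be forced by the total size alone. Polygons with many vertices and minimum size do both jobs. Section~\ref{sec:above} contains the positive results.

Two questions remain open. For the first one, see Remark~\ref{rem:dim3}.

\begin{question}
The least $d$ for which $(d,1)$ is undecidable lies between $4$ and $40$. What is it? Is $(4,1)$ decidable?
\end{question}

\begin{question}
Is the bound in Theorem~\ref{thm:threshold}(1) exact for large $d$? That is, is $(d,w_H(d-2))$ undecidable?
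\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diophantine equations as congruences between lattice vectors}
\label{sec:congruences}

An \emph{elementary system} $E$ has finitely many integer unknowns $x_0,x_1,x_2,\dots$, subject to $x_0=0$, $x_1=1$ and finitely many equations of the form
\[
x_l=x_ix_j+x_m .
\]
Its \emph{length} is the larger of the number of unknowns and the number of these equations. A sum, a difference, a product or an equality takes one such equation. Thus, naming all intermediate results turns any polynomial equation into an elementary system, with a bijection between their solutions.

\begin{definition}
A \emph{congruence system} is a finite set of symbols with a finite list of relations $u\equiv v\pmod e$ among them. A \emph{solution} in $\Z^d$ assigns to each symbol a vector of $\Z^d$, denoted by the same letter, so that $u-v\in\Z e$ for each relation. The solution is \emph{primitive} if in each relation $u$ and $e$ (equivalently, $v$ and $e$) are linearly independent and generate all the lattice points of the plane they span.
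\end{definition}

To an elementary system $E$ we attach the congruence system $\Sigma(E)$ with the following symbols and relations.
\begin{enumerate}
\item[(a)] Symbols $e_1,e_2,e_3,\delta$, with
\[\delta\equiv e_1\pmod{e_2},\qquad \delta\equiv e_2\pmod{e_1}.\]
\item[(b)] A symbol $D_i$ for each unknown $x_i$, with $D_i\equiv e_3\pmod\delta$. In addition,
\[D_0\equiv e_3\pmod{e_1},\qquad D_1\equiv\delta\pmod{e_3}.\]
\item[(c)] A symbol $[i,j]$ for each pair of indices used in (d), and for up to three further pairs of our choice, with
\[[i,j]\equiv D_i\pmod{e_2},\qquad [i,j]\equiv D_j\pmod{e_1}.\]
\item[(d)] For each equation $x_l=x_ix_j+x_m$, a new symbol $S$ with
\[S\equiv e_1\pmod{e_2},\quad S\equiv[1,i]\pmod{e_3},\quad [j,l]\equiv[0,m]\pmod S.\]
\end{enumerate}
If $E$ has length $N$, there are at most $5N+7$ symbols and $10N+10$ relations.

\begin{lemma}\label{lemma:vonstaudt}
In a solution of $\Sigma(E)$ all vectors lie in the span of $e_1,e_2,e_3$. If $e_1,e_2,e_3\in\Z^d$ are linearly independent, their extensions to solutions of $\Sigma(E)$ are in bijection with the solutions $x$ of $E$. In coordinates with respect to $e_1,e_2,e_3$, the bijection is
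\begin{equation}\label{eq:solution}
\delta=(1,1,0),\quad D_i=(x_i,x_i,1),\quad [i,j]=(x_i,x_j,1),\quad S=(1,x_i,0).
\end{equation}
If $e_1,e_2,e_3$ is the standard basis of $\Z^3$, these solutions are primitive.
\end{lemma}

\begin{proof}
The first claim follows by reading the relations in order. Assume independence. Then (a) says that $\delta=(1,1,0)$, and (b) says that $D_i=(x_i,x_i,1)$ for integers $x_i$ with $x_0=0$ and $x_1=1$. Next, (c) and the first two relations of (d) are equivalent to the other two formulas in~\eqref{eq:solution}. The last relation becomes
\[
(x_j,\ x_l-x_m,\ 0)\in\Z\,(1,x_i,0),
\]
which is the equation $x_l=x_ix_j+x_m$. Finally, in every relation the $3\times2$ matrix with columns $v,e$ has a $2\times2$ minor equal to $\pm1$.
\end{proof}

In Section~\ref{sec:fixed} we will know the input of our equation only approximately, so we need a system that is insensitive to this. Put $\tau_k=2^{4^k}$, so that $\tau_{k+1}=\tau_k^4$.

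\begin{lemma}\label{lemma:system}
There are a non-recursive set $H\subset\N$ and an elementary system $E_0$ of length at most $5000$, with six distinguished unknowns $\xi_1,\eta_1,\xi_2,\eta_2,\xi_3,\eta_3$, having the following property. Given values of these six unknowns extend to a solution of $E_0$ if and only if
\[
\tau_k\ \le\ \det\begin{pmatrix}\xi_2-\xi_1&\xi_3-\xi_1\\ \eta_2-\eta_1&\eta_3-\eta_1\end{pmatrix}\ <\ \tau_{k+1}
\qquad\text{for some }k\in H.
\]
\end{lemma}

\begin{proof}
Apart from the bound on the length, this is immediate from the theorem of Davis, Putnam, Robinson and Matiyasevich that recursively enumerable sets are Diophantine~\cite{Davis}. (That version gives all our results with an unspecified constant in place of $40$.) For the bound we use two explicit systems. An operation means a sum, difference or product, starting from the variables and the constant~$1$.
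\begin{itemize}
\item Jones~\cite[Theorem 3]{Jones} gives a system $U(x,z,u,y)$, in fewer than $30$ further positive unknowns, such that every recursively enumerable set of positive integers is $\{x: U(x,z,u,y)\text{ is solvable}\}$ for suitable positive $z,u,y$. Its one large exponent, $5^{60}$, takes $180$ products. The whole system takes fewer than $1000$ operations and equalities.
\item Davis~\cite[Theorem 3.3]{Davis} gives a system, in fewer than $30$ further positive unknowns, that is solvable exactly when $m=n^k$. It takes fewer than $200$ operations and equalities.
\end{itemize}
The map $\langle x,z\rangle=(x+z)^2+x$ is injective on pairs of positive integers. Let $H$ be the set of numbers $\langle\langle x,z\rangle,\langle u,y\rangle\rangle$ for which $U(x,z,u,y)$ is solvable. It is not recursive. Writing $\Delta$ for the determinant, let $E_0$ express
\[
U(x,z,u,y),\quad k=\langle\langle x,z\rangle,\langle u,y\rangle\rangle,\quad K=4^k,\quad \tau=2^K,\quad \tau\le\Delta<\tau^4 .
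\]
This takes fewer than $1500$ operations and equalities, and fewer than $110$ positive unknowns. Positivity of $t$ is expressed as $t=1+t_1^2+t_2^2+t_3^2+t_4^2$, with four elementary equations and seven new unknowns. The length is therefore well below $5000$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Empty polytopes with prescribed faces}
\label{sec:empty}

\subsection*{Two kinds of empty faces}

Part (1) of the next lemma is well known. Part (2) is what produces congruences.

\begin{lemma}\label{lemma:faces}\
\begin{enumerate}
\item An empty quadrilateral is a parallelogram spanned by a basis of the lattice of its plane.
\item Let $X$ be an empty $3$-polytope with eight vertices $a_i$, $a_i+e$ $(i\in\Z/4)$, in which the four parallelograms $[a_i,a_{i+1}]+[0,e]$ are facets. Then
\[(a_2-a_1)-(a_3-a_4)\in\Z e.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Empty triangles are unimodular. So we can take the vertices to be $(0,0),(1,0),(x,y),(0,1)$ with $x,y>0$. The two triangles on the diagonal from $(0,0)$ to $(x,y)$ give $x=y=1$.

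(2) Project $X$ and the lattice along $e$. The four facets go to four distinct edges, so the image of $X$ is a quadrilateral whose vertices, in cyclic order, are the images of the $a_i$. Since $X=\conv\{a_1,\dots,a_4\}+[0,e]$, each fiber contains a translate of $[0,e]$. Hence the fiber over a lattice point contains a lattice point, which must be a vertex of $X$. Thus the quadrilateral is empty, and (1) gives $(a_2-a_1)-(a_3-a_4)\in\R e$. This vector is integral, and $e$ is primitive because $X$ is empty.
\end{proof}

\begin{definition}
A \emph{pattern} is a finite set $V$ of labels together with a list of subsets of $V$, each with a prescribed dimension. A polytope $P$ \emph{contains} the pattern if some injection $V\to\ver(P)$ sends each listed subset onto the vertex set of a face of the prescribed dimension.
\end{definition}

Whether $P$ contains a pattern depends only on its type, and is a finite check.

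\subsection*{Polytopes over a cube}

Given a lattice polytope $A_b\subset\R^m$ for each $b\in\{0,1\}^r$, consider
\begin{equation}\label{eq:fibered}
F=\conv\bigcup_{b\in\{0,1\}^r}\{b\}\times A_b\ \subset\ \R^{r}\times\R^m .
\end{equation}
The \emph{fibers} $\{b\}\times A_b$ are faces of $F$ and contain all its lattice points. We also use the following standard fact.
\begin{itemize}
\item[$(*)$] Let $b,b'$ be adjacent in the cube. If a linear functional on $\R^m$ is maximized on $A_b$ and $A_{b'}$ at the faces $G$ and $G'$, then $\conv(\{b\}\times G\cup\{b'\}\times G')$ is a face of $F$.
\end{itemize}
To see it, restrict to the face of $F$ over the edge $[b,b']$, and add a multiple of the coordinate along that edge so that the two maxima agree.

Let $\Sigma$ be a congruence system in which every symbol occurs in a relation, and let $g_1,g_2,g_3$ be three distinguished symbols. Given a primitive solution in $\Z^3$, we define its \emph{pieces} to be
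\begin{itemize}
\item the segment $[0,u]$, for each symbol $u$;
\item the two parallelograms $[0,u]+[0,e]$ and $[0,v]+[0,e]$, for each relation $u\equiv v\pmod e$.
\end{itemize}
Pieces coming from different entries of this list count as different even if they coincide as sets. All of them are empty. We direct the edges at $0$ away from $0$ and \emph{mark} them with the corresponding symbols.

Choose $p\ge3$ with $2^p$ greater than the number of pieces, and let $r=2p+1$. We distribute the pieces using the usual complete minor of the cube (compare~\cite{CS}). Write the vertices of the $r$-cube as $(i,j,\varepsilon)$ with $i,j\in\{0,1\}^p$ and $\varepsilon\in\{0,1\}$, and put
\[
C_i=\{(i,j,0): j\in\{0,1\}^p\}\ \cup\ \{(j,i,1): j\in\{0,1\}^p\}.
\]
The sets $C_i$ partition the vertices. Each of them induces a connected subgraph, and $C_i$ is joined to $C_j$ by the edge from $(i,j,0)$ to $(i,j,1)$. The origin $o$ lies in $C_0$ and has a neighbor in $C_i$ whenever $i$ is a unit vector.

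Give the pieces distinct non-zero indices $i$, using unit vectors for the segments of $g_1,g_2,g_3$. For $b\in C_i$ with $b\ne o$, let $A_b$ be the piece of index $i$, or the point $\{0\}$ if there is none. The remaining fiber $A_o$ is a lattice $3$-polytope, to be specified, having $[0,g_1],[0,g_2],[0,g_3]$ as edges. We mark these three edges too. Let $F$ be as in~\eqref{eq:fibered}. It has the following faces.

\begin{itemize}
\item \emph{Links.} Let $b,b'$ be adjacent, and suppose that both fibers have an edge marked $u$. Suppose also that either they carry the same piece or one of them carries the segment of $u$. By $(*)$, the two edges are opposite sides of a parallelogram that is a face of $F$. We call it a link. By the properties of the sets $C_i$, any two edges with the same mark are connected by a chain of links.

\item \emph{Boxes.} For each relation $u\equiv v\pmod e$, fix adjacent vertices $b,b'$ carrying its two parallelograms. The face of $F$ over $[b,b']$ is
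\[
\conv\{(b,0),\,(b,u),\,(b',v),\,(b',0)\}+[0,e].
\]
We call it the box of the relation. It is three-dimensional and projects along $e$ onto a parallelogram. So it has four \emph{side facets}, arranged as in Lemma~\ref{lemma:faces}(2).
\end{itemize}

Let $\Pat$ be the pattern, with one label for each vertex of $F$, that lists the fibers, the links and the side facets, each with all its faces, and the boxes. Once the indices and the edges $[b,b']$ have been chosen, $\Pat$ depends only on $\Sigma$ and on the labelled type of $A_o$ with its three marked edges. It does not depend on the solution, and it can be written down whether or not a solution exists.

\begin{proposition}\label{prop:decode}
Suppose that a lattice polytope $P\subset\R^d$ contains $\Pat$ in such a way that all links and boxes are empty. Then edges with the same mark are equal as vectors, and these vectors form a primitive solution of $\Sigma$ in $\Z^d$.
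\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:faces}(1) the links are parallelograms, which gives the first claim. The side facets of each box are parallelograms too, so Lemma~\ref{lemma:faces}(2) applies and gives $u-v\in\Z e$. One side facet is spanned by $u$ and $e$, so the solution is primitive.
\end{proof}

\subsection*{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Turn $f=0$ into an elementary system $E$. For a solution $x$ of $E$, apply the construction to $\Sigma(E)$ and its solution~\eqref{eq:solution} in $\Z^3$, with $g_i=e_i$ and $A_o=[0,1]^3$. Then add a coordinate to the cube, putting $A_b$ over $(b,0)$ and $[0,1]^3$ over every $(b,1)$. The result is an empty $(r+4)$-polytope $P(x)$, whose vertex coordinates are fixed integer polynomials in $y$. The three cubes
\begin{gather*}
Z_1=[0,1]^{r+1}\times\{0\},\qquad Z_2=[0,1]^r\times\{1\}\times[0,1]^3,\\
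Z_3=\{o\}\times[0,1]\times[0,1]^3
\end{gather*}
are faces of $P(x)$. This is clear for $Z_2$ and $Z_3$. For $Z_1$, note that every vector of the solution has the form $(*,*,1)$, $(1,*,0)$ or $(0,1,0)$. So for small $\varepsilon>0$ the functional $(\varepsilon,\varepsilon^2,1)$ is positive at the non-zero vertices of all fibers.

Take one label for each vertex of $P(x)$. List the sets of $\Pat$, all faces of $Z_1,Z_2,Z_3$, and the set of all labels with dimension $r+4$. Let $\mathcal L_f$ be the set of labelled types having all the listed faces. It can be computed, because it is decidable whether a family of sets is the face lattice of a real polytope~\cite[Section 5.5]{Grunbaum}. Each $P(x)$ realizes a member of $\mathcal L_f$.

Conversely, let $P\subset\R^{r+4}$ be an empty realization of a member of $\mathcal L_f$. Its faces $Z_i$ are parallelepipeds, since their $2$-faces are parallelograms. The facet $Z_2$ is empty, so in suitable lattice coordinates it is $[0,1]^{r+3}\times\{0\}$. Let $(z,h)$, with $h\ge1$, be a vertex of $P$ outside $Z_2$. At height one, the pyramid over $Z_2$ with this apex has the section
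\[
z/h+[0,\,1-1/h]^{r+3},
\]
which contains the lattice point $\lceil z/h\rceil$. As $P$ is empty, $h=1$. The cube $Z_2$ is spanned by $r$ edge vectors of $Z_1$ and, because of $Z_3$, by the three marked edge vectors of $A_o$. Hence the $r+1$ edge vectors of $Z_1$ and those three vectors form a lattice basis.

Use this basis as coordinates, with origin at the vertex $0$ of $A_o$. By Proposition~\ref{prop:decode} and Lemma~\ref{lemma:vonstaudt}, the marked edges are given by~\eqref{eq:solution} for a unique solution $x$ of $E$. Each fiber outside $Z_2$ is the point, segment, parallelogram or parallelepiped spanned by its marked edges at the corresponding vertex of $Z_1$. Therefore $P=P(x)$. The coordinate system is determined by the labels, so different solutions give inequivalent realizations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:volumes}]
Choose $f$ so that the first coordinates of its integer zeros form a non-recursive set $Y\subset\N$, and let $x_i$ be the unknown of $E$ standing for $y_1$. In $P(x)$, the box of $D_i\equiv e_3\pmod\delta$ is equivalent to
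\[
\conv\{(0,0,0),(0,1,y_1),(1,1,0),(1,0,0)\}+[0,(0,0,1)].
\]
Its normalized volume is $y_1+6$. So the sets of volumes of this face, for the finitely many members of $\mathcal L_f$, have union $Y+6$. One of them is not recursive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Undecidability in fixed dimension}
\label{sec:fixed}

\subsection*{Polygons with many vertices}

Let $\mu(a)$ be the minimum size of a lattice polygon with $a$ vertices. The polygon with vertices $(j,j^2)$, $0\le j<a$, shows that $\mu(a)\le a^3$. By Pick's formula, the normalized area of a lattice polygon is less than twice its size. Lattice polytopes of bounded volume can be enumerated (see (V1) in Section~\ref{sec:above}), so $\mu$ is computable. We need no other information about the minimizers.

\begin{lemma}\label{lemma:triangle}
Let $R$ be a lattice polygon with vertices $\rho_1,\dots,\rho_{3c}$ in cyclic order. The normalized area $\phi$ of the triangle $\rho_c\rho_{2c}\rho_{3c}$ satisfies
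\[
(c-1)/2\ \le\ \phi\ <\ 2\size(R).
\]
\end{lemma}

\begin{proof}
The upper bound is Pick's formula. Let $t_i=\rho_{ic}$, and let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates with respect to $t_1,t_2,t_3$, with indices modulo $3$. Some affine function vanishes at $t_i$ and is positive on the rest of $R$. After scaling, it is $\lambda_{i+1}+\gamma_i\lambda_{i+2}$ with $\gamma_i>0$. Since $\sum_i(\gamma_i+1/\gamma_{i+1})\ge6$, we can fix $i$ with $\gamma_i+1/\gamma_{i+1}\ge2$.

Each of the $c-1$ vertices between $t_i$ and $t_{i+1}$ has $\lambda_{i+2}=-h$ for some $h>0$. The functions chosen at $t_i$ and $t_{i+1}$ give $\lambda_{i+1}\ge\gamma_ih$ and $\lambda_i\ge h/\gamma_{i+1}$. Hence $1+h=\lambda_i+\lambda_{i+1}\ge2h$, so $h\le1$. As $\phi\lambda_{i+2}$ is an integer at lattice points, these vertices lie on $\phi$ lines. Each line contains at most two of them.
\end{proof}

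\begin{lemma}\label{lemma:pyramid}
Let $s\ge0$ and $a\ge12s+14$. Suppose that a lattice pyramid over an $a$-gon has at most $s$ lattice points other than its apex and those of its base. Then the apex is at lattice distance one from the base. In particular, the edges at the apex are primitive.
\end{lemma}

\begin{proof}
The base $R$ has width at least $a/2-1$, since a line contains at most two of its vertices. If the distance is $h\ge2$, then the lattice plane next to the base meets the pyramid in a translate of $(1-1/h)R$. This section has width at least $(a-2)/4\ge3(s+1)$. By Hurkens' theorem~\cite{Hurkens}, a planar convex body without lattice points has width at most $1+2/\sqrt3<3$. Apply this to each coset of $s+1$ times the lattice of the plane. We find $(s+1)^2>s$ lattice points in the section, a contradiction.
\end{proof}

\subsection*{The reduction}

Let $H$ and $E_0$ be as in Lemma~\ref{lemma:system}. The next proposition tolerates a bounded number of additional lattice points. This is what will allow us to increase the width.

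\begin{proposition}\label{prop:reduction}
From $k\ge2$ one can compute a pattern $\Pat_k$ and an integer $n_k$ such that:
\begin{enumerate}
\item If $k\in H$, some lattice $40$-polytope of size $n_k$ and width one contains $\Pat_k$.
\item If $0\le s\le\tau_k-2$ and some lattice polytope of size at most $n_k+s$, of any dimension, contains $\Pat_k$, then $k\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c=4\tau_k$ and $a=3c$. Let $0\le s\le\tau_k-2$. Since $\tau_k\ge2^{16}$, we have $2(a^3+s)<\tau_k^4$. So, for every lattice $a$-gon of size at most $\mu(a)+s$, the area $\phi$ in Lemma~\ref{lemma:triangle} satisfies
\begin{equation}\label{eq:window}
\tau_k\le\phi<\tau_{k+1}.
\end{equation}

\emph{The pattern.} Take $\Sigma=\Sigma(E_0)$, where the three further pairs in (c) are those indexing $(\xi_1,\eta_1)$, $(\xi_2,\eta_2)$, $(\xi_3,\eta_3)$. Let $g_1,g_2,g_3$ be their symbols. There are at most $25\cdot5000+27<2^{17}$ pieces, so we can take $p=17$ and $r=35$. Let $\Pat$ be the pattern of Section~\ref{sec:empty} in which $A_o$ is a pyramid over an $a$-gon, and $g_i$ marks the edge from the apex to vertex number $ic$ of the base. Its labels split into the set $V_o$ of those of $A_o$ and the set $V'$ of the others.

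The pattern $\Pat_k$ has labels $V_o\sqcup(V'\times\{1,\dots,a\})$. It lists
\begin{itemize}
\item a copy of $\Pat$ on the labels $V_o\sqcup(V'\times\{j\})$, for each $j=1,\dots,a$;
\item the set $\{v\}\times\{1,\dots,a\}$ as a $2$-face, for each $v\in V'$.
\end{itemize}
Thus the $a$ copies of $\Pat$ share the pyramid and nothing else. We set
\[
n_k=(|V'|+1)\,\mu(a)+1 .
\]

\emph{Proof of (1).} Let $R\subset\R^2$ be a lattice $a$-gon of size $\mu(a)$, with vertices $\rho_1,\dots,\rho_a$ in counterclockwise order. By~\eqref{eq:window} and $k\in H$, the system $E_0$ has a solution with $(\xi_i,\eta_i)=\rho_{ic}$. Lemma~\ref{lemma:vonstaudt} turns it into a primitive solution of $\Sigma$ in $\Z^3$ with $g_i=(\rho_{ic},1)$. Let $A_b$ be the corresponding fibers, with $A_o=\conv(\{0\}\cup R\times\{1\})$. Define
\[
F_k=\conv\Big(\{o\}\times A_o\times\{0\}\ \cup\ \bigcup_{b\ne o}\{b\}\times A_b\times R\Big)\ \subset\ \R^{35}\times\R^3\times\R^2 .
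\]
This is a $40$-polytope of width one. Its size is $n_k$, because $A_o$ has size $\mu(a)+1$ and the other $A_b$ are empty. The products of $R$ with the vertices of the $A_b$, $b\ne o$, are faces.

Now apply $(*)$ to a functional on the last factor $\R^2$ whose maximum on $R$ is attained only at $\rho_j$. Over each edge of the cube we get a face of $F_k$ that is affinely isomorphic to the face over that edge in the polytope $F$ of Section~\ref{sec:empty}. Every face listed in $\Pat$ lies over a vertex or an edge of the cube, so this gives the $j$-th copy of $\Pat$.

\emph{Proof of (2).} Let $P$ be a polytope as in the statement. Call \emph{large polygons} its faces $\{v\}\times\{1,\dots,a\}$ and the base $R'$ of its pyramid. The $|V'|+1$ large polygons and the apex are pairwise disjoint faces, and together they contain at least $n_k$ lattice points. Call the remaining lattice points of $P$ \emph{stray}. There are at most $s$ stray points, and $\size(R')\le\mu(a)+s$. Since $a=12\tau_k\ge12s+14$, Lemma~\ref{lemma:pyramid} shows that the edges of the pyramid at its apex are primitive.

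A link or box shares at most one vertex with each large polygon. So its lattice points other than its vertices are stray. Two links or boxes from different copies of $\Pat$ can only meet inside an edge of the pyramid at the apex, so they have no stray point in common. As $a>s$, there is a copy of $\Pat$ in which all links and boxes are empty.

By Proposition~\ref{prop:decode}, this copy gives a primitive solution of $\Sigma$. In it, $g_1,g_2,g_3$ are the vectors from the apex to the vertices number $c$, $2c$ and $3c$ of $R'$, so they are linearly independent. By Lemma~\ref{lemma:vonstaudt}, $e_1,e_2,e_3$ are then independent too, and $E_0$ has a solution with
\[
g_i=\xi_ie_1+\eta_ie_2+e_3\qquad(i=1,2,3).
\]
The plane of $e_1,e_2$ is therefore parallel to $R'$. Primitivity for the relation $\delta\equiv e_1\pmod{e_2}$ says that $e_1,e_2$ is a lattice basis of this plane. Hence the determinant in Lemma~\ref{lemma:system}, which is positive, equals the area $\phi$ associated with $R'$. It lies in $[\tau_{k'},\tau_{k'+1})$ for some $k'\in H$, and~\eqref{eq:window} forces $k'=k$.
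\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=d-40$. Taking a pyramid of height one raises both dimension and size by one. Doing this $s$ times to the polytope of Proposition~\ref{prop:reduction}(1), and using part (2) for the converse, we get for all large $k$:
\begin{equation}\label{eq:reduction}
k\in H\iff\text{some type in $\T(d,n_k+s,w)$ contains $\Pat_k$},
\end{equation}
where $w=1$. If $(d,1)$ were decidable, $H$ would be recursive.
\end{proof}

\subsection*{Increasing the width}

We use~\cite[Lemma 3.6]{BHHS}: for each $l\ge2$ there is a hollow lattice $l$-polytope $B$ of width $w_H(l-1)$ that is a \emph{bipyramid}. This means that $B$ has two vertices $v,v'$ lying in no common facet, and that every facet is a pyramid with one of them as apex. The next proof extends the idea of~\cite[Lemma 3.1]{BHHS}, where a vertex is lifted to a far away point. We lift it to a far away copy of an arbitrary polytope.

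\begin{lemma}\label{lemma:join}
For each $l\ge2$ there is an $s\in\N$ with the following property. Every lattice $m$-polytope $F$ is equivalent to a face of a lattice $(l+m+1)$-polytope of size $\size(F)+s$ and width at least $w_H(l-1)$.
\end{lemma}

\begin{proof}
Let $B,v,v'$ be as above, $W=w_H(l-1)$ and $B'=\conv(\ver(B)\setminus\{v\})$. The polytope $B'$ is $l$-dimensional, since otherwise $B$ would be a pyramid with apex $v$ and $[v,v']$ would be an edge. Put $s=\size(B')$. For $t\in\Z^m$ and a prime $h$, let
\[
P=\conv\big(B'\times\{0\}\times\{0\}\ \cup\ \{v\}\times(F+t)\times\{h\}\big)\ \subset\ \R^l\times\R^m\times\R .
\]
This polytope is full-dimensional and projects onto $B$. The two sets in its definition are disjoint faces.

\emph{Size.} A lattice point of $P$ outside these two faces has the form
\[
(1-\lambda)(q',0,0)+\lambda(v,y,h),\qquad q'\in B',\quad 0<\lambda<1 .
\]
Its projection $q=(1-\lambda)q'+\lambda v$ is a lattice point of the hollow polytope $B$, so it lies in a facet. This facet contains $v$ and $q'$. It is thus a pyramid with apex $v$, with $q'$ in its base, and $\lambda$ is the relative height of $q$ in it. So $\lambda$ belongs to a finite set of rational numbers that depends only on $B$. If the prime $h$ exceeds all their denominators, then the last coordinate $\lambda h$ is not an integer. Hence $\size(P)=\size(F)+s$ for every $t$ and every large prime $h$.

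\emph{Width.} Suppose that a non-zero integer functional $(\alpha,\beta,\gamma)$ has width less than $W$ on $P$. Then $\alpha$ has width less than $W$ on $B'$, and so does $\beta$ on $F$. This confines $(\alpha,\beta)$ to a finite set independent of $t$ and $h$. Fix $q_0\in B'$ and $y_0\in F$, and write
\[
\theta(\alpha,\beta)=\alpha(v-q_0)+\beta(y_0+t).
\]
We have $|\theta(\alpha,\beta)+\gamma h|<W$. Choose $t$ so that $|\theta(\alpha,\beta)|\ge W$ for all pairs in the finite set with $\beta\ne0$. Then choose $h$ larger than $W+|\theta(\alpha,\beta)|$ for all pairs in the finite set. These choices force $\gamma=0$ and then $\beta=0$. So $\alpha\ne0$ has width less than $W$ on $B$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
Apply Lemma~\ref{lemma:join} with $l=d-41$ and $m=40$. If $k\in H$, it turns the polytope of Proposition~\ref{prop:reduction}(1) into a $d$-polytope of size $n_k+s$ and width at least $w_H(d-42)\ge w$ that contains $\Pat_k$. Since $s$ does not depend on $k$, Proposition~\ref{prop:reduction}(2) shows that~\eqref{eq:reduction} holds for all large $k$. So $(d,w)$ is undecidable.
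\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes of large width}
\label{sec:above}

We use three effective bounds, in which $\vol$ is the Euclidean volume.
\begin{enumerate}
\item[(V1)] A lattice $d$-polytope of volume at most $V$ is equivalent to one inside a cube of side $d\cdot d!\,V$ (Lagarias and Ziegler~\cite[Theorem 2]{LZ}).
\item[(V2)] A lattice $d$-polytope with $k\ge1$ interior lattice points has volume at most $(8d)^d\,15^{d\,2^{2d+1}}k$ (Pikhurko~\cite{Pikhurko}).
\item[(V3)] A hollow lattice $d$-polytope with no lattice projection onto a hollow $(d-1)$-polytope has volume at most $\big(8(d-1)15^{2^{2d-1}}+1\big)^d$ (Nill and Ziegler~\cite[Theorem 2.1]{NZ}).
\end{enumerate}

For $d\ge3$, let $\mathcal Q_d$ be a set of representatives of the hollow $(d-1)$-polytopes of width greater than $w_H(d-2)$. A projection is at least as wide as the polytope it comes from, so (V3) applies to the members of $\mathcal Q_d$. Also, $w_H(d-1)$ is the maximum of $w_H(d-2)$ and their widths. By (V1) and induction from $w_H(1)=1$, the set $\mathcal Q_d$ is finite, and both $\mathcal Q_d$ and $w_H(d-1)$ can be computed from $d$.

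As in~\cite{BHHS}, a \emph{lift} of $Q\subset\R^{d-1}$ is a lattice polytope in $\R^d$ that is mapped onto $Q$ by forgetting the last coordinate. From (V2) and (V3) we get a computable constant $c'_d$ such that:
\begin{itemize}
\item[$(**)$] Every lattice $d$-polytope $P$ of width greater than $w_H(d-2)$ either has $\vol(P)\le c'_d\size(P)$, or is equivalent to a lift of some $Q\in\mathcal Q_d$ with $\width(Q)\ge\width(P)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
Let $n$ be given. The polytopes in the first case of $(**)$ can be enumerated by (V1). For the second case, fix $Q\in\mathcal Q_d$ of width at least $w$, and a sequence $q_1,\dots,q_m$ of $m\le n$ lattice points with convex hull $Q$. There are finitely many choices. We have to examine the polytopes
\[
P(h)=\conv\{(q_i,h_i): 1\le i\le m\},\qquad h\in\Z^m .
\]
Call $h$ \emph{large} if some $d+1$ of these points span a simplex of volume at least $w\vol(Q)$. If $h$ is not large, then $\vol(P(h))\le\binom n{d+1}w\vol(Q)$, and (V1) applies again.

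If $h$ is large, then $P(h)$ has width at least $w$, by the argument of~\cite[Theorem 2.7]{BHHS}. Indeed, an integer functional of smaller width would involve the last coordinate. All fibers of $P(h)$ over $Q$ would then have length less than $w$, giving $\vol(P(h))<w\vol(Q)$.

It remains to decide, for each type $L$, whether some large $h$ gives a polytope of type $L$ and size $n$. Fix a lattice point $q\in Q$. The homogenized determinant of any $d+1$ points among the $(q_i,h_i)$ and $(q,t)$ is an integer linear form in $(h,t)$. The signs of these forms determine the facets of $P(h)$, hence its type, and whether $(q,t)\in P(h)$. Largeness is a disjunction of linear inequalities, and there are finitely many $q$. So the question is a first-order sentence about $(\Z,+,<)$, and such sentences are decidable by Presburger's theorem.
\end{proof}

\begin{remark}\label{rem:dim3}
The pair $(3,1)$ is decidable too. Width at least two is covered above. A $3$-polytope of width one and size $n$ is equivalent to $\conv(A\times\{0\}\cup gB\times\{1\})$, with $A,B\subset\R^2$ from a computable finite list and $g\in\mathrm{GL}_2(\Z)$. Its type is determined by the signs of $\det(u,gv)$ and $u\cdot gv$ for edge vectors $u$ of $A$ and $v$ of $B$. These are linear in $g$, so the integer matrices with given signs form a computable finite union of translates of finitely generated monoids. On each of them, $\det g=\pm1$ becomes a quadratic equation in non-negative integers, whose solvability is decidable by a theorem of Grunewald and Segal~\cite{GS}.
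\end{remark}

\subsection*{A criterion for infinitely many lifts}

\begin{definition}
A lattice polytope $Q$ is \emph{flexible} if there is a function $h:\ver(Q)\to\R$ that is not affine, but is affine on the vertices of every face having a lattice point in its relative interior.
\end{definition}

Flexibility can be tested by linear algebra, and it implies that $Q$ is hollow.

\begin{proposition}\label{prop:flexible}
Let $Q\subset\R^{d-1}$ be a lattice $(d-1)$-polytope. If $Q$ is flexible, it has infinitely many inequivalent $d$-dimensional lifts of size at most $\size(Q)$. Otherwise there is a constant $c_Q$ such that every lift $P$ of $Q$ has $\vol(P)\le c_Q\size(P)$.
\end{proposition}

\begin{proof}
For $h\in\R^{\ver(Q)}$ let $Q(h)=\conv\{(v,h_v):v\in\ver(Q)\}$, and let $\nu_q(h)$ be the length of its fiber over $q\in Q$. Then
\[
\nu_q(h)=\max_{\lambda,\lambda'}\sum_v(\lambda_v-\lambda'_v)h_v,
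\]
where $\lambda,\lambda'$ range over the ways of writing $q$ as a convex combination of vertices. So $\nu_q$ is a seminorm. Let $G$ be the face with $q$ in its relative interior. Some $\lambda$ is positive on all vertices of $G$, so the differences $\lambda-\lambda'$ span the affine dependences among these vertices. Thus $\nu_q(h)=0$ if and only if $h$ is affine on $\ver(G)$.

If $Q$ is flexible, the function $h$ in the definition can be taken integral. For $t\in\N$, the lift $Q(th)$ has a single point over each lattice point of $Q$, and its volume is $t\vol(Q(h))$ with $\vol(Q(h))>0$. This proves the first claim.

If $Q$ is not flexible, the sum of the $\nu_q$ over the lattice points $q\in Q$ is a norm on $\R^{\ver(Q)}$ modulo affine functions. Let $P$ be a lift of size $n$, and choose $h$ with $Q(h)\subset P$. The fibers of $P$ over lattice points have length at most $n+1$. Hence $h$ has norm $O(n)$, and $Q(h)$ lies within vertical distance $O(n)$ of the graph of an affine function, with constants depending only on $Q$. Every vertex of $P$ lies over a lattice point, so it is within vertical distance $n+1$ of $Q(h)$. Therefore all of $P$ is within vertical distance $O(n)$ of that graph, and $\vol(P)=O(n)$.
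\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
We have $w^\infty(1)=w^\infty(2)=0$. For $d\ge3$, let $W$ be the maximum of $w_H(d-2)$ and the widths of the flexible members of $\mathcal Q_d$. It is computable from $d$.

A flexible $Q$ has lifts of bounded size and arbitrarily large volume. As we saw in the proof of Theorem~\ref{thm:threshold}(1), those of large volume are as wide as $Q$. Together with~\eqref{eq:BHHS}, this gives $w^\infty(d)\ge W$.

By $(**)$ and Proposition~\ref{prop:flexible}, every lattice $d$-polytope of width greater than $W$ has $\vol(P)\le c_d\size(P)$, where $c_d$ is the maximum of $c'_d$ and the constants $c_Q$ of the non-flexible $Q\in\mathcal Q_d$. By (V1) there are finitely many such polytopes of each size, so $w^\infty(d)=W$.
\end{proof}

\begin{thebibliography}{BHHS21}

\bibitem[BHHS21]{BHHS}
M.~Blanco, C.~Haase, J.~Hofmann and F.~Santos, \emph{The finiteness threshold width of lattice polytopes}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 399--419; arXiv:1607.00798.

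\bibitem[Bor99]{Borisov}
A.~Borisov, \emph{On classification of toric singularities}, J. Math. Sci. (New York) \textbf{94} (1999), 1111--1113.

\bibitem[BS16]{BS16}
M.~Blanco and F.~Santos, \emph{Lattice 3-polytopes with few lattice points}, SIAM J. Discrete Math. \textbf{30} (2016), 669--686.

\bibitem[BS18]{BS18}
M.~Blanco and F.~Santos, \emph{Enumeration of lattice 3-polytopes by their number of lattice points}, Discrete Comput. Geom. \textbf{60} (2018), 756--800.

\bibitem[CS07]{CS}
L.~S. Chandran and N.~Sivadasan, \emph{On the Hadwiger's conjecture for graph products}, Discrete Math. \textbf{307} (2007), 266--273.

\bibitem[Dav73]{Davis}
M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly \textbf{80} (1973), 233--269.

\bibitem[DO95]{DO}
M.~Deza and S.~Onn, \emph{Lattice-free polytopes and their diameter}, Discrete Comput. Geom. \textbf{13} (1995), 59--75.

\bibitem[Gr\"u03]{Grunbaum}
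B.~Gr\"unbaum, \emph{Convex polytopes}, second edition, Springer, 2003.

\bibitem[GS04]{GS}
F.~Grunewald and D.~Segal, \emph{On the integer solutions of quadratic equations}, J. Reine Angew. Math. \textbf{569} (2004), 13--45.

\bibitem[Hur90]{Hurkens}
C.~A.~J. Hurkens, \emph{Blowing up convex sets in the plane}, Linear Algebra Appl. \textbf{134} (1990), 121--128.

\bibitem[IS21]{IS}
\'O.~Iglesias-Vali\~no and F.~Santos, \emph{The complete classification of empty lattice 4-simplices}, Rev. Mat. Iberoam. \textbf{37} (2021), 2399--2432.

\bibitem[Jon82]{Jones}
J.~P. Jones, \emph{Universal Diophantine equation}, J. Symbolic Logic \textbf{47} (1982), 549--571.

\bibitem[Law91]{Lawrence}
J.~Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. 4, Amer. Math. Soc., 1991, 433--441.

\bibitem[LRR26]{LRR}
B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and lattices}, arXiv:2610.29238.

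\bibitem[LZ91]{LZ}
J.~C. Lagarias and G.~M. Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. \textbf{43} (1991), 1022--1035.

\bibitem[Mn\"e88]{Mnev}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem[NZ11]{NZ}
B.~Nill and G.~M. Ziegler, \emph{Projecting lattice polytopes without interior lattice points}, Math. Oper. Res. \textbf{36} (2011), 462--467; arXiv:1101.4292.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Pik01]{Pikhurko}
O.~Pikhurko, \emph{Lattice points in lattice polytopes}, Mathematika \textbf{48} (2001), 15--24.

\bibitem[RG96]{RG}
J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Math. 1643, Springer, 1996.

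\bibitem[Sca85]{Scarf}
H.~E. Scarf, \emph{Integral polyhedra in three space}, Math. Oper. Res. \textbf{10} (1985), 403--438.

\bibitem[Stu87]{Sturmfels}
B.~Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.

\bibitem[Whi64]{White}
G.~K. White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
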